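# Planar Fisher–Hartwig asymptotics for truncated unitary matrices: exponential accuracy, complex exponents and the edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute joint moments of the characteristic polynomial of a truncated unitary matrix at any number of bulk points, for all admissible complex exponents, with exponentially small relative error. We extend the asymptotics to the edge of the spectrum, where each point contributes a Painlevé IV factor. We also obtain asymptotics of the associated planar orthogonal polynomials for several charges and in the critical regime. The estimates are uniform in the size of the unitary matrix, so the moment asymptotics also hold for the Ginibre ensemble.

## 1. Introduction

Let $X$ be the $n\times n$ corner of a Haar unitary matrix of size $N=n+\alpha$, $\alpha\ge1$. By [ZS], its eigenvalues have law proportional to $\prod_{i<k}|z_i-z_k|^2\prod_i d\mu(z_i)$, where
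$$d\mu=(1-|z|^2)^{\alpha-1}\mathbf 1_{|z|<1}\,d^2z/\pi .$$
They fill the disc of radius $r=\sqrt{n/N}$, called the droplet. For distinct points $x_1,\dots,x_m$ of the unit disc and exponents with $\operatorname{Re}a_j>-1$, put
$$w(z)=\prod_j|z-x_j|^{2a_j},\qquad A=\sum_j a_j,\qquad R_n=\mathbb E\prod_j|\det(X-x_j)|^{2a_j}.$$
The literature usually writes $\gamma_j=2a_j$. Let $P_n$ be the monic polynomial of degree $n$ with $\int P_n\bar z^kw\,d\mu=0$ for $k<n$.

### 1.1 Previously known results

* Deaño, McLaughlin, Molag and Simm [DMMS] treat **one** point at a fixed distance inside the droplet, with $n/N\to\tilde\mu\in(0,1)$ and $\operatorname{Re}a>-1$. They find the asymptotics of $P_n$ in the whole plane, and of $R_n$ with error $O(1/n)$. Their proof gives an exponentially small error for $R_n(x)/R_n(0)$. They leave the edge regime $|x|=r+O(n^{-1/2})$ for future work. The Ginibre analogues are [LY1, WW].
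* Bourgade, Dubach, Hartung and Keles [BDHK] treat several points, for general potentials and with an additional smooth linear statistic. They assume $a_j\ge0$, and distances at least $n^{-1/2+\kappa}$ between the points and to the edge. Their error is $O(n^{-\kappa/10})$ for small $\kappa$. Their Remark 1.3 notes that the proof extends to a complex neighbourhood of this range, and that the result is expected for all $\operatorname{Re}a_j>-1$.
* At the edge, the moment asymptotics are known for positive **integer** $a$: see [DS, Theorem 1.3] for Ginibre matrices and [SSD] for truncations. Deaño and Simm conjecture, just after that theorem, that it extends to $\operatorname{Re}a>-1$.
* For the Gaussian weight, the polynomials are studied in [LY2] for several charges, and in [BEG] for one critical charge with $|a|<1$.

### 1.2 New results

Let $G$ be the Barnes function, and set
$$h(s)=\int|z|^{2s}d\mu=\frac{\Gamma(s+1)\Gamma(\alpha)}{\Gamma(s+\alpha+1)},\qquad \Lambda(s)=\Gamma(\alpha)^s\,\frac{G(s+1)G(\alpha+1)}{G(s+\alpha+1)} .$$
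Then $\Lambda(s+1)=h(s)\Lambda(s)$. The main term is
$$M_n=\frac{\Lambda(n+A)}{\Lambda(n)}\prod_j\frac{(1-|x_j|^2)^{-a_j(\alpha+a_j)}}{\Lambda(a_j)}\prod_{j<k}|x_j-x_k|^{-2a_ja_k}.$$
Let $d(z,\zeta)=\operatorname{artanh}\left|\frac{z-\zeta}{1-\bar\zeta z}\right|$ be the hyperbolic distance, with discs $\mathbb B(x,\delta)$.

Fix $m$, a compact set $\mathcal K\subset\{\operatorname{Re}a>-1\}$, and $\epsilon,T>0$. All constants and error terms depend only on these.

**Theorem 1 (bulk).** There are $C_0,c>0$ with the following property. Let $n\ge2$, $\alpha\ge1$, $0<\delta\le1$ and $\alpha\delta^2\ge C_0\log n$. Suppose the discs $\mathbb B(x_j,\delta)$ are disjoint and contained in the droplet. Then for all $a_j\in\mathcal K$,
$$|R_n/M_n-1|\le e^{-c\alpha\delta^2}.$$

For $\alpha\asymp n$ and fixed points the error is $e^{-cn}$, so the expansion of $G$ gives that of $R_n$ to all orders. The points may also approach each other and the edge down to distance $C\sqrt{\log n/n}$.

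Let $D_a$ be the parabolic cylinder function, and define
$$K_a(t,t')=\frac{D_a(t)D_{a-1}(t')-D_{a-1}(t)D_a(t')}{\sqrt{2\pi}\,\Gamma(a)\,(t-t')},\qquad F_a(s)=\det(I-K_a)_{L^2(s,\infty)},$$
with $F_a(\infty)=1$. For real $a$, [XXZ] shows (in the variable $s/\sqrt2$) that $\varsigma=F_a'/F_a$ solves the $\sigma$-form of Painlevé IV:
$$(\varsigma'')^2+4(\varsigma')^2(\varsigma'+a)=(s\varsigma'-\varsigma)^2. \tag{1.1}$$

**Theorem 2 (up to the edge).** Suppose $\alpha\ge\epsilon n$, $|x_j|\le r(1+T/\sqrt n)$, and $|x_j-x_k|\ge\epsilon r$ for $j\ne k$. Put $s_j=(n-N|x_j|^2)/(\sqrt\alpha\,|x_j|)$. As $n\to\infty$, uniformly for real $a_j\in\mathcal K$,
$$R_n/M_n=\prod_jF_{a_j}(s_j)+o(1).$$
If $m=1$, this holds for all complex $a_1\in\mathcal K$. Moreover, $F_a>0$ on $\mathbb R$ for real $a>-1$.

**Theorem 3 (polynomials).** Suppose $\alpha\ge\epsilon n$.

(a) Let $a_j\in\mathcal K$ be real, $|x_j-x_k|\ge\epsilon r$ for $j\neq k$, and $|x_j|\le(1-\epsilon)r$. Uniformly for $|z|\ge\max_j|x_j|+\epsilon r$,
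$$P_n(z)=z^n\prod_j(1-x_j/z)^{-a_j}\,\bigl(1+O(e^{-cn})\bigr).$$

(b) Let $m=1$, $x=x_1>0$, $a=a_1\in\mathcal K$ and $s=s_1$. Suppose $|s|\le T$ and $|F_a(s)|\ge\epsilon$. Put $\sigma=\sqrt\alpha\,x/(1-x^2)$ and
$$\kappa_a(s)=\Gamma(a)^{-1}e^{s^2/4}\bigl[(I-K_a)^{-1}D_{a-1}\bigr](s),$$
where the inverse is taken on $L^2(s,\infty)$. For large $n$, $P_n$ exists and is unique. Uniformly for $|\zeta-1|\ge\epsilon$,
$$\frac{P_n(x\zeta)}{x^n}=\frac{\zeta^n\,(1+O(n^{-1/2}))}{(1-1/\zeta)^{a}}+\mathbf 1_{|\zeta|\le1}\,\sigma^{a-1}\Bigl(\frac{1-x^2}{1-x^2\zeta}\Bigr)^{\alpha+a}\frac{\kappa_a(s)+o(1)}{1-\zeta}.$$
The first term is read as $0$ on $[0,1]$.

**Corollary 4 (Ginibre).** Let $\mathcal X$ be an $n\times n$ complex Ginibre matrix with entries of variance $1/n$. Define $\mathcal E$ by
$$\mathbb E\prod_j|\det(\mathcal X-y_j)|^{2a_j}=\mathcal E\cdot\frac{G(n+A+1)}{n^{nA}G(n+1)}\prod_j\frac{e^{na_j|y_j|^2}}{G(1+a_j)}\prod_{j<k}\bigl(n|y_j-y_k|^2\bigr)^{-a_ja_k}.$$

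(a) Suppose the Euclidean discs of radius $\delta\ge C\sqrt{\log n/n}$ about the $y_j$ are disjoint and lie in the unit disc. Then $|\mathcal E-1|\le e^{-cn\delta^2}$ for all $a_j\in\mathcal K$.

(b) Suppose $|y_j|\le1+T/\sqrt n$ and $|y_j-y_k|\ge\epsilon$. Then $\mathcal E=\prod_jF_{a_j}(\sqrt n(1-|y_j|^2))+o(1)$ for real $a_j\in\mathcal K$, and for complex $a_1\in\mathcal K$ if $m=1$.

*Proof.* Put $x_j=ry_j$ in Theorems 1 and 2, and let $\alpha\to\infty$ with $n$ fixed. The moments of $X/r$ converge to those of $\mathcal X$ by dominated convergence. For the main term use $\Lambda(s)\sim G(s+1)\alpha^{-s(s+1)/2}$. Finally $s_j\to\sqrt n(1-|y_j|^2)/|y_j|$, and the denominator may be dropped because $F_a$ is continuous on $(-\infty,\infty]$. ∎

Theorems 2 and 3(b) treat the regime left open in [DMMS]. Corollary 4(a) proves the extension expected in [BDHK, Remark 1.3] for the Ginibre joint moments, with exponentially small error. Corollary 4(b) with $m=1$ proves the conjectured edge formula of [DS].

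We do not treat general potentials, points merging at scale $n^{-1/2}$, or the interior asymptotics of $P_n$ for several charges.

The proof of Theorem 1 bounds the one-point density from above by local Bergman kernels, and then uses that its mass is exactly $n$. This device is familiar from Berman's work on holomorphic Morse inequalities [B]. Here it turns out to be exponentially sharp.

## 2. Proof of Theorem 1

Choose a closed rectangle $\mathcal Q\subset\{\operatorname{Re}a>-1\}$, symmetric about $\mathbb R$, with $\mathcal K\cup\{0\}$ in its interior. Until §2.5 we take $a_j\in\mathcal Q\cap\mathbb R$.

Let $d\lambda=(1-|z|^2)^{-2}d^2z/\pi$, which is Möbius invariant. Write $\varrho=d(z,0)$ and $\varrho_*=\operatorname{artanh}r$. The droplet has $\lambda$-measure $\sinh^2\varrho_*=n/\alpha$. Put
$$\theta=\delta/10,\qquad q=(\cosh\theta)^{-2\alpha}\le e^{-c\alpha\delta^2}.$$
Note that $\alpha\delta^2\le\min(n,\alpha)$. By enlarging $C_0$ we may therefore assume that $n$, $\alpha$ and $\sqrt\alpha\,\theta$ are large, and that $n^2q$ is small. We often use $N\le2n\alpha$.

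### 2.1 Radial estimates

For a radial set $E$, let $h_E(s)=\int_E|z|^{2s}d\mu=\int_Ep_s(\varrho)\,d\varrho$, where
$$p_s(\varrho)=2(\tanh\varrho)^{2s+1}(\cosh\varrho)^{-2\alpha}.$$
Define $\varrho_s\ge0$ by $\sinh^2\varrho_s=(s+\frac12)_+/\alpha$. We have
$$(\log p_s)'=\frac{2s+1-2\alpha\sinh^2\varrho}{\sinh\varrho\cosh\varrho},$$
$$\sinh^2\varrho-\sinh^2\varrho_s=\tanh(\varrho-\varrho_s)\,(\sinh\varrho\cosh\varrho+\sinh\varrho_s\cosh\varrho_s).$$
So $\log p_s$ decreases away from $\varrho_s$ at rate at least $2\alpha\tanh|\varrho-\varrho_s|$. Hence
$$p_s(\varrho')\le q\,p_s(\varrho)\quad\text{if }|\varrho'-\varrho|=\theta\text{ and }\varrho\text{ lies between }\varrho_s\text{ and }\varrho'. \tag{2.1}$$
In particular, if $s>-1$ and $E$ is a $\varrho$-interval at distance at least $\theta$ from $\varrho_s$, then
$$h_E(s)\le q\,h(s). \tag{2.2}$$
Also, $\varrho_s\le\theta$ for bounded $s$, and $|\varrho_s-\varrho_*|\le\theta$ for bounded $s-n$.

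### 2.2 The model density

For $s>-1$ define
$$\eta_s(z)=\frac s{h(s)}\int_{|z|^2}^1u^{s-1}(1-u)^\alpha\,du .$$
Since $\lambda(|z|^2<u)=u/(1-u)$, the measure $\eta_s\lambda$ is $s$ times a probability measure. To sample from it, draw $u$ from the law $\mathrm{Beta}(s+1,\alpha)$, then draw $z$ from the normalised restriction of $\lambda$ to $\{|z|^2<u\}$. Therefore
$$\int\eta_s\,d\lambda=s,\qquad\int|z|^2|\eta_s|\,d\lambda\le\frac{|s|(s+1)}{s+\alpha+1}. \tag{2.3}$$
By (2.2), for bounded $s$,
$$\int_{\varrho>2\theta}|\eta_s|\,d\lambda\le|s|\,q. \tag{2.4}$$
For $s>0$ we have $\eta_s(0)=\alpha$ and $s/h(s)=(s+\alpha)/h(s-1)$. Applying (2.2) with exponent $n+A-1$ gives
$$0\le\alpha-\eta_{n+A}\le(N+A)q\qquad\text{on }\{\varrho\le\varrho_*-2\theta\}. \tag{2.5}$$

Put $e_s(z)=|z|^{2s}(1-|z|^2)^{\alpha+1}$. Integration by parts gives $\eta_{s+1}-\eta_s=e_s/h(s)$, and $\eta_s\to\alpha$ pointwise as $s\to\infty$. Let $s_0\in(-1,0]$ be congruent to $A$ modulo $1$. Then
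$$\sum_{s\in a_j+\mathbb N_0}\frac{e_s}{h(s)}=\alpha-\eta_{a_j},\qquad\sum_{\substack{s\in s_0+\mathbb N_0\\ s<n+A}}\frac{e_s}{h(s)}=\eta_{n+A}-\eta_{s_0}. \tag{2.6}$$

Let $\zeta_j=(z-x_j)/(1-\bar x_jz)$. Our model density is
$$\rho^*(z)=\eta_{n+A}(z)-\sum_j\eta_{a_j}(\zeta_j).$$
By (2.3), $\int\rho^*d\lambda=n$ exactly.

### 2.3 The true density

Tilt the eigenvalue law by $\prod_iw(z_i)$. The resulting one-point density with respect to $\lambda$ is
$$\rho(z)=\sup_{\deg P<n}\frac{|P(z)|^2w(z)(1-|z|^2)^{\alpha+1}}{\int|P|^2w\,d\mu},\qquad\int\rho\,d\lambda=n .$$

**Proposition 5.** $\int|\rho-\rho^*|\,d\lambda\le Cn^2q$.

*Proof.* Let $\Omega$ be a disc or annulus centred at $0$ in some Möbius coordinate $\zeta$. Suppose that on $\Omega$ every numerator above has the form
$$\Bigl|\sum_{s\in S}c_s\zeta^s\Bigr|^2(1-|\zeta|^2)^{\alpha+1},$$
where $S$ lies in a coset of $\mathbb Z$. Restrict the denominator to $\Omega$. Orthogonality on circles and Cauchy–Schwarz give
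$$\rho\le\sum_{s\in S}e_s(\zeta)/h_\Omega(s)\quad\text{on }\Omega. \tag{2.7}$$
A Möbius change of coordinate multiplies $(1-|z|^2)^{\alpha+1}$ by the squared modulus of a holomorphic function. So (2.7) applies on each part of the following partition of the unit disc.

* On $E_j=\mathbb B(x_j,2\theta)$, take $\Omega=\mathbb B(x_j,4\theta)$ and $S=a_j+\mathbb N_0$.
* On $E_\infty=\{\varrho>\varrho_*-2\theta\}$, take $\Omega=\{\varrho>\varrho_*-4\theta\}$ and $S=n+A-1-\mathbb N_0$. This is allowed because $w=|z|^{2A}\bigl|\prod_j(1-x_j/z)^{a_j}\bigr|^2$ there.
* At a point $z$ of the remaining set $E_0$, take $\Omega=\mathbb B(z,\theta)$ and $S=\mathbb N_0$. This gives $\rho(z)\le\alpha/(1-q)$.

Call the resulting majorant $\bar\rho$. We claim that $\int|\bar\rho-\rho^*|\,d\lambda\le Cn^2q$.

On $E_0$ this follows from (2.4), (2.5) and $\lambda(E_0)\le n/\alpha$. Now let $E=E_j$ or $E_\infty$, and set $h(s)=\infty$ for $s\le-1$. By (2.4)–(2.6), it suffices to bound
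$$\sum_{s\in S}\frac{h_E(s)}{h_\Omega(s)}\Bigl(1-\frac{h_\Omega(s)}{h(s)}\Bigr). \tag{2.8}$$
Both factors lie in $[0,1]$. Consider the middle circle of the ring $\Omega\setminus E$. If $\varrho_s$ is on the same side of this circle as $E$, the second factor is at most $q$ by (2.2). Otherwise, shift $E$ radially by $\theta$ towards the circle; then (2.1) shows that the first factor is at most $q$. So every term is at most $q$.

It remains to sum the tails. For $E_j$, there are $O(n)$ exponents with $\varrho_s<3\theta$. Beyond them, each increase of $s$ by $1$ multiplies the bound $\sup_{\varrho<2\theta}p_s(\varrho)/p_s(\varrho+\theta)$ by at most $(\tanh2\theta/\tanh3\theta)^2\le\frac12$.

For $E_\infty$, there are $O(n)$ exponents $s>-1$. For $s\le-1$, let
$$I=\{\varrho_*-4\theta<\varrho<\varrho_*-3\theta\},\qquad\vartheta=\frac{\tanh^2(\varrho_*-3\theta)}{\tanh^2(\varrho_*-2\theta)}.$$
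By (2.1),
$$\frac{h_E(s)}{h_\Omega(s)}\le\vartheta^{|s+1|}\frac{h_E(-1)}{h_I(-1)}\le\vartheta^{|s+1|}(q^2+q^3+\cdots).$$
Moreover,
$$\log(1/\vartheta)\ge\frac{2\theta}{\sinh\varrho_*\cosh\varrho_*}=\frac{2\theta\alpha}{\sqrt{nN}}\ge\frac1n .$$
So (2.8) is $O(nq)$ in both cases, which proves the claim.

Finally, $\rho$ and $\rho^*$ have equal mass, so
$$\int|\rho-\rho^*|\,d\lambda=2\int(\rho-\rho^*)_+\,d\lambda\le2\int|\bar\rho-\rho^*|\,d\lambda. \qquad ∎$$

### 2.4 Integration in the exponents

We have $\partial_{a_j}\log R_n=\int\log|z-x_j|^2\rho\,d\lambda$. Put $\mathcal L=\log(|z-x_j|^2/r^2)$. We first check the crude bound
$$\int\mathcal L^2(\rho+|\rho^*|)\,d\lambda\le n^C. \tag{2.9}$$
Note that
$$|z-x_j|/r\ge|\zeta_j|(1-r)/r\ge\sqrt\alpha\,|\zeta_j|/(4n). \tag{2.10}$$

On $\{\sqrt\alpha|\zeta_j|<\frac14\}$, apply (2.7) with $\Omega=\{\sqrt\alpha|\zeta_j|<\frac12\}$. The sum there bounds both $\rho$ and $\alpha-\eta_{a_j}(\zeta_j)$ by $C\alpha(\alpha|\zeta_j|^2)^{a_j}$. The other terms of $\rho^*$ are $O(\alpha)$ on this disc, because $\eta_{n+A}\le\alpha$ and each $|\eta_{a_k}|$ is radially decreasing with bounded mass. So this disc contributes $O(\log^2n)$ to (2.9).

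Elsewhere $\mathcal L^2\le C(\log^2n+|z|^2/r^2)$, so it suffices to show $\int|z|^2(\rho+|\rho^*|)\,d\lambda\le Cnr^2$. For $\rho^*$, use (2.3) and $|z|\le r+|\zeta_k|$. For $\rho$, only $E=E_\infty$ matters, and there we use $\bar\rho$. The ratio $h_E(s+1)/h_E(s)$ increases with $s$, and it is at most $Cr^2$ at $s=n+A$ by (2.2). This proves (2.9).

Since the masses agree, Proposition 5 and Cauchy–Schwarz give
$$\partial_{a_j}\log R_n=\int\log|z-x_j|^2\rho^*\,d\lambda+O(n^C\sqrt q).$$

We now evaluate this integral. Let $\Psi=\Gamma'/\Gamma$. The $\lambda$-mean of $\log|z|^2$ over $\{|z|^2<u\}$ is $\log u+\frac{1-u}u\log(1-u)$. Therefore
$$L(s):=\int\log|z|^2\eta_s\,d\lambda=s\Psi(s+1)-(s+\alpha)\Psi(s+\alpha+1)+\alpha\Psi(\alpha+1).$$
Since
$$(\log G)'(1+s)=s\Psi(1+s)-s+\text{const}, \tag{2.11}$$
the difference $L(s)-(\log\Lambda)'(s)$ does not depend on $s$.

Averaging over circles and using (2.5),
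$$\begin{aligned}\int\log|z-x_j|^2\eta_{n+A}\,d\lambda&=L(n+A)+\int_{|z|<|x_j|}\log\frac{|x_j|^2}{|z|^2}\,\eta_{n+A}\,d\lambda\\&=L(n+A)-\alpha\log(1-|x_j|^2)+O(n^2q).\end{aligned}$$
The mean of $\log|z-x_j|^2$ over the circle $|\zeta_k|=t$ is
$$\log\max\bigl(|1-\bar x_kx_j|^2t^2,\ |x_j-x_k|^2\bigr).$$
Hence, by (2.3), (2.4) and Cauchy–Schwarz,
$$\int\log|z-x_j|^2\eta_{a_k}(\zeta_k)\,d\lambda=\begin{cases}L(a_j)+2a_j\log(1-|x_j|^2),&k=j,\\ a_k\log|x_j-x_k|^2+O(\sqrt q),&k\ne j.\end{cases}$$
Together these give $\partial_{a_j}\log(R_n/M_n)=O(n^C\sqrt q)$. At $a=0$ we have $R_n=M_n=1$. Integrating from there,
$$|R_n/M_n-1|\le n^C\sqrt q\qquad\text{on }(\mathcal Q\cap\mathbb R)^m. \tag{2.12}$$

### 2.5 Complex exponents

The function $\Phi=R_n/M_n-1$ is holomorphic in $a\in\mathcal Q^m$. By (2.11),
$$(\log\Lambda)''(n+A)=\log r^2+O(1),\qquad(\log\Lambda)''(a_j)=-\log\alpha+O(1).$$
The quantities $\alpha r^2$, $1-|x_j|^2$ and $|x_j-x_k|/r$ lie between $n^{-C}$ and $n^C$; for the last one, use (2.10). So all second derivatives of $\log M_n$ in $a$ are $O(\log n)$. Its first derivatives are real at real $a$. Taylor's formula therefore gives $|M_n(a)|\ge n^{-C}M_n(\operatorname{Re}a)$.

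Also $|R_n(a)|\le R_n(\operatorname{Re}a)$. With (2.12), this gives $|\Phi|\le n^C$ on $\mathcal Q^m$.

Seen from points of $\mathcal K$, the harmonic measure of $\mathcal Q\cap\mathbb R$ in $\mathcal Q\setminus\mathbb R$ is at least some $\omega>0$. Apply the two-constants theorem in each variable in turn. It gives $|\Phi|\le n^Cq^{\omega^m/2}$ on $\mathcal K^m$. For large $C_0$ the factor $n^C$ is absorbed, and Theorem 1 follows. ∎

## 3. Theorem 2 for one charge

By rotation, take $x\ge0$. Theorem 1 covers $x\le r/2$, so assume $x\ge r/2$. Put
$$\xi=x^2,\qquad k_*=\frac{\alpha\xi}{1-\xi},\qquad\sigma=\frac{\sqrt{\alpha\xi}}{1-\xi}\asymp\sqrt n,\qquad t_k=\frac{k-k_*}\sigma .$$
Then $\xi\le1-c$ and $s=t_n\ge-C$.

Green's formula gives, for every polynomial $P$ (see [DS, §5] or [DMMS, Appendix A]),
$$\int P(z)(\bar z-x)^kw\,d\mu=h(k+a)\oint_{|z|=1}P(z)\Bigl(\frac1z-x\Bigr)^k(1-xz)^{\alpha+a}\Bigl(1-\frac xz\Bigr)^a\frac{dz}{2\pi iz}. \tag{3.1}$$
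Take determinants and set $z=x\zeta$. Then $R_n$ equals $\prod_{k<n}h(k+a)/h(k)$ times the $n\times n$ Toeplitz determinant with symbol $\varphi=\varphi_+\varphi_-$, where
$$\varphi_+=(1-\xi\zeta)^{\alpha+a},\qquad\varphi_-=(1-1/\zeta)^a,\qquad1<|\zeta|<1/\xi .$$

The Geronimo–Case–Borodin–Okounkov formula [GC, BO] states that this Toeplitz determinant equals
$$\exp\Bigl(\sum_{k\ge1}k(\log\varphi)_k(\log\varphi)_{-k}\Bigr)\det(I-B\tilde B).$$
Here $B_{ij}=b_{n+i+j+1}$ and $\tilde B_{ij}=\tilde b_{n+i+j+1}$ for $i,j\ge0$. The number $b_k$ is the coefficient of $\zeta^k$ in $b$, and $\tilde b_k$ is the coefficient of $\zeta^{-k}$ in $1/b$, where $b$ is any nonzero multiple of $\varphi_-/\varphi_+$. We take
$$b=\beta\varphi_-,\qquad\beta(\zeta)=\Bigl(\frac{1-\xi}{1-\xi\zeta}\Bigr)^{\alpha+a}.$$
The exponential factor is $(1-\xi)^{-a(\alpha+a)}$. So we have the exact identity
$$R_n/M_n=\det(I-B\tilde B).$$

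Put $\mathcal G(u)=\beta(e^{u/\sigma})e^{-k_*u/\sigma}$. By Taylor's formula, $\mathcal G(u)\to e^{u^2/2}$ locally uniformly. Furthermore,
$$\begin{aligned}|\mathcal G(u)|&\le Ce^{-c|u|^2}&&(0\le\operatorname{Re}u\le4,\ |\operatorname{Im}u|\le\pi\sigma),\\ |1/\mathcal G(u)|&\le Ce^{-c\min(u^2,\,\sigma|u|)}&&(u<0).\end{aligned} \tag{3.2}$$
The first bound follows from $|1-\xi\zeta|^2\ge(1-\xi|\zeta|)^2(1+c\xi\arg^2\zeta)$. For the second, the function $-\alpha\log(1-\xi e^y)-k_*y$ is convex, is minimal at $0$, and has second derivative at least $c\sigma^2$ on $[-1,0]$.

Let $\mathcal H$ be the Hankel contour formed by both sides of $(-\infty,-\frac12]$ and the circle $|u|=\frac12$. Substitute $\zeta=e^{u/\sigma}$ in Cauchy's formula; for $\tilde b_k$, first collapse the contour onto the cut $[0,1]$. For $k\ge n$ this gives
$$\sigma^{1+a}b_k=\int_{4-i\pi\sigma}^{4+i\pi\sigma}\mathcal G(u)\,[\sigma(1-e^{-u/\sigma})]^ae^{-t_ku}\frac{du}{2\pi i},$$
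$$\sigma^{1-a}\tilde b_k=\int_{\mathcal H}\mathcal G(u)^{-1}[\sigma(1-e^{-u/\sigma})]^{-a}e^{t_ku}\frac{du}{2\pi i}.$$
The limiting integrals are classical [DLMF, §12.5]:
$$f(t):=\int_{4+i\mathbb R}u^ae^{u^2/2-tu}\frac{du}{2\pi i}=\frac{e^{-t^2/4}D_a(t)}{\sqrt{2\pi}},$$
$$g(t):=\int_{\mathcal H}u^{-a}e^{-u^2/2+tu}\frac{du}{2\pi i}=\frac{e^{t^2/4}D_{a-1}(t)}{\Gamma(a)}.$$
By (3.2) and dominated convergence, uniformly in $k\ge n$,
$$\sigma^{1+a}b_k=f(t_k)+o(1)e^{-4t_k},\qquad\sigma^{1-a}\tilde b_k=g(t_k)+o(1)e^{t_k/2}. \tag{3.3}$$
On $[-C,\infty)$, the same integrals show that $f,f'=O(e^{-4t})$ and $g,g'=O(e^{t/2})$.

Multiply $b_k$ by $\sigma^ae^{t_k}$ and $\tilde b_k$ by $\sigma^{-a}e^{-t_k}$. This conjugates $B\tilde B$ by a diagonal matrix and preserves the determinant. Identify $\ell^2$ with the step functions of mesh $1/\sigma$ in $L^2(0,\infty)$. By (3.3), the two matrices are then within $o(1)$, in Hilbert–Schmidt norm, of the Hankel operators with kernels $e^tf(t)$ and $e^{-t}g(t)$, evaluated at $t=s+y+y'$. This is uniform in $s\ge-C$, so the determinants converge uniformly.

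It remains to identify the limit. The relations $D_a'=-\frac t2D_a+aD_{a-1}$ and $D_{a-1}'=\frac t2D_{a-1}-D_a$ give
$$(\partial_t+\partial_{t'})\bigl[e^{(t'^2-t^2)/4}K_a(t,t')\bigr]=-f(t)g(t').$$
Hence
$$\int_0^\infty f(t+y)g(t'+y)\,dy=e^{(t'^2-t^2)/4}K_a(t,t'). \tag{3.4}$$
Conjugation does not change the Fredholm series, so the limit is $F_a(s)$. This proves the asymptotic formula for $m=1$.

For real $a>-1$, it follows that $F_a\ge0$ on $\mathbb R$. The Hankel representation shows that $F_a$ is entire. At a zero of order $p$, the leading pole in (1.1) gives $4p^2-4p^3=0$, so $p=1$. A nonnegative function has no simple real zeros, so $F_a>0$. ∎

## 4. Estimates for the orthogonal polynomials

In §§4–5 the exponents are real and the hypotheses of Theorem 2 hold. We **divide all coordinates by $r$**, keeping the same letters. Thus the droplet is the unit disc, and
$$d\mu=\varpi(|z|)\,d^2z/\pi,\qquad\varpi(t)=(1-r^2t^2)_+^{\alpha-1},\qquad\alpha r^2\asymp n,\qquad r\le1-c.$$
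We take $h(s)=\int|z|^{2s}d\mu$ in these coordinates. Let $\|\cdot\|_w$ be the norm of $L^2(w\mu)$ and $H_k=\|P_k\|_w^2$. The ratio $H_k/h(k+A)$ is unchanged by the rescaling. Put
$$\ell=n^{-1/2}\log^2n,\qquad n'=n+\lceil n\ell\rceil.$$

For real $k\in[cn,n']$, the function $t^{2k}\varpi(t)$ is maximal at $\tau_k$, where $r^2\tau_k^2=k/(k+\alpha-1)$. Its logarithm has second derivative at most $-cn$ everywhere, and at least $-Cn$ near $\tau_k$. Therefore
$$t^{2k}\varpi(t)\le\tau_k^{2k}\varpi(\tau_k)e^{-cn(t-\tau_k)^2},\qquad h(k)\asymp n^{-1/2}\tau_k^{2k}\varpi(\tau_k). \tag{4.1}$$
From now on $k\in[n,n']$ is an integer, so $1\le\tau_k\le1+C\ell$.

Let $|x|\le1+C\ell$, and let $F$ be holomorphic in $\sqrt n|z-x|<3$. On that disc, $\varpi\asymp|1-r^2\bar xz|^{2\alpha-2}/\varpi(|x|)$. Cauchy's formula then gives
$$\sup_{\sqrt n|z-x|\le1}|F|^2\varpi\le Cn\int_{1<\sqrt n|z-x|<3}|F|^2d\mu. \tag{4.2}$$

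**Lemma 6.** Let $c\le\tau\le1$. Let $F$ be holomorphic near $\{|z|\ge\tau\}$, with $F\sim z^k$ at infinity. There is a monic polynomial $P$ of degree $k$ such that
$$\|P-F\mathbf 1_{|z|>\tau}\|_w^2\le Cn^2\,\varpi(\tau)\max_{|z|=\tau}|F|^2.$$

*Proof.* Define the real number $k_0\le k$ by $\tau_{k_0}=\tau$. Let $P$ consist of the Laurent terms of $F$ of degree at least $k_0$. On $|z|=\tau$, both $|P|$ and $|F-P|$ are at most $(k+2)\max_{|z|=\tau}|F|$. The maximum principle, applied inside and outside this circle, gives
$$|P-F\mathbf 1_{|z|>\tau}|\le(k+2)\,(|z|/\tau)^{k_0}\max_{|z|=\tau}|F|.$$
Now integrate, using (4.1) for $k_0$. ∎

**Proof of Theorem 3(a).** Let $\tau=\max_j|x_j|+\epsilon/2$ and $F=z^n\prod_j(1-x_j/z)^{-a_j}$. For any monic $P$ of degree $n$, orthogonality on circles gives
$$\|P\|_w^2=\|F\mathbf 1_{|z|>\tau}\|_w^2+\|P-F\mathbf 1_{|z|>\tau}\|_w^2 .$$
So $P_n$ minimises the last term, and by Lemma 6 the minimum is at most $Cn^2\tau^{2n}\varpi(\tau)$. Put $\tau'=\tau+\epsilon/2\le\tau_n$. By (4.2) and the concavity noted above, on $|z|=\tau'$ we have
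$$|P_n/F-1|^2\le Cn^3\frac{\tau^{2n}\varpi(\tau)}{\tau'^{2n}\varpi(\tau')}\le Ce^{-cn}.$$
The maximum principle extends this to $|z|\ge\tau'$. ∎

The next lemma is an exponential weight estimate of Agmon type.

**Lemma 7.** For small $c_0>0$, the function $\chi=\exp\bigl(c_0\sqrt n\,\bigl||z|-\tau_k\bigr|\bigr)$ satisfies $\int\chi|P_k|^2w\,d\mu\le CH_k$.

*Proof.* Call the integral $\mathcal I$. Let $\Pi$ be the Bergman projection of $L^2(\mu)$, with kernel $\Pi(z,\zeta)$ proportional to $(1-r^2z\bar\zeta)^{-\alpha-1}$. Since $\chi$ is radial, $\Pi(\chi P_k)$ is a polynomial of degree $k$. Its leading coefficient is $\int\chi|z|^{2k}d\mu/h(k)\le C$, by (4.1). Hence $\langle\Pi(\chi P_k),P_k\rangle_w\le CH_k$.

On the other hand,
$$\Pi(\chi P_k)(z)-\chi(z)P_k(z)=\int\Pi(z,\zeta)\,(\chi(\zeta)-\chi(z))\,P_k(\zeta)\,d\mu(\zeta).$$
Put $\tilde w=\prod_j(|z-x_j|+n^{-1/2})^{2a_j}$, $y=\sqrt n|z-\zeta|$ and $d=d(rz,r\zeta)$. For $c_0\le1$,
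$$|\chi(\zeta)-\chi(z)|\le c_0e^y\sqrt{\chi(z)\chi(\zeta)},\qquad\frac{\tilde w(z)}{\tilde w(\zeta)}\le(1+y)^C,\qquad(\cosh d)^{-\alpha/2}\le e^{-cy^2}.$$
Write $\lambda$ in the new coordinates, and define $F\geq0$ by $F^2d\lambda=\chi|P_k|^2\tilde w\,d\mu$. Transferred to $L^2(\lambda)$, the kernel of $\Pi$ has modulus $\alpha(\cosh d)^{-\alpha-1}$. Therefore
$$|\langle\Pi(\chi P_k),P_k\rangle_w-\mathcal I|\le Cc_0\iint\alpha(\cosh d)^{-\alpha/2}\bigl(F(z)^2+F(\zeta)^2\bigr)\frac{w(z)}{\tilde w(z)}\,d\lambda(z)\,d\lambda(\zeta).$$

The $\lambda$-integral of $\alpha(\cosh d)^{-\alpha/2}$ in either variable is bounded. The integral in $z$ stays bounded with the factor $w/\tilde w$. Indeed, $w\asymp\tilde w$ outside the discs $\sqrt n|z-x_j|<1$, and $\alpha\int(w/\tilde w)\,d\lambda\le C$ over these discs. So the right side is at most $Cc_0\int\chi|P_k|^2(w+\tilde w)\,d\mu$. By (4.2), this is at most $Cc_0\mathcal I$. Choose $c_0$ with $Cc_0\le\frac12$. ∎

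## 5. Theorem 2 for several charges

We write $\lessapprox$ and $\tilde O$ for bounds that hold up to a power of $\log n$.

For $S\subset\{1,\dots,m\}$, keep only the charges in $S$, and write $w_S$, $A_S$, $P_{k,S}$, $H_{k,S}$ for the resulting objects. Put $J_S=H_{k,S}/h(k+A_S)-1$. The subscript $j$ means $S=\{j\}$, and no subscript means that all charges are kept.

**Proposition 8.** Uniformly for $n\le k\le n'$, we have $J_S=\tilde O(n^{-1/2})$ and $J=\sum_jJ_j+\tilde O(n^{-5/8})$.

This implies Theorem 2, as follows. With $\alpha$ fixed, $R_{k+1}/R_k=H_k/h(k)$ and $M_{k+1}/M_k=h(k+A)/h(k)$ in the original coordinates. Theorem 1 applies at size $n'$ with $\delta=cr\ell$. Hence
$$\log(R_n/M_n)=-\sum_{k=n}^{n'-1}\log(1+J)+O(n^{-\infty}),$$
and the same holds for each single charge. By Proposition 8, $R_n/M_n$ is the product of the one-charge ratios times $1+\tilde O(n^{-1/8})$. Section 3 gives the limit of each factor.

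*Proof of Proposition 8.*

**Step 1: a variational problem.** Choose $\tau\in[1-2\ell,1-\ell]$ at distance at least $c\ell$ from every $|x_j|$, and let $\Omega=\{|z|>\tau\}$. Call $j$ an *edge index* if $x_j\in\Omega$. Put $x_j'=(1-3\ell)x_j/|x_j|$ for edge indices, and $x_j'=x_j$ otherwise. On $\Omega$ define
$$v_j=\Bigl|\frac{z-x_j}{z-x_j'}\Bigr|^{2a_j},\qquad v_S=\prod_{j\in S}v_j,\qquad\phi_S=\prod_{j\in S}(1-x_j'/z)^{a_j}.$$
Then $w_S=|z|^{2A_S}|\phi_S|^2v_S$. The function $\phi_S$ is holomorphic on $\Omega$, and $|\phi_S|^{\pm1}\le n^C$.

Call $u$ *admissible* if it is holomorphic near $\overline\Omega\cup\{\infty\}$, vanishes at $\infty$, and satisfies
$$\tau^{2k}\varpi(\tau)\max_{|z|=\tau}|u|^2=O(n^{-\infty})\,h(k).$$
By (4.1), bounded functions satisfy this estimate. Define $u_S^*$ by $P_{k,S}\,\phi_S=z^k(1+u_S^*)$. It is admissible, by Lemma 7, (4.2) and the bound $H_{k,S}\le\|z^k\|_{w_S}^2\le n^Ch(k)$.

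Let $\nu_S=\mathbf 1_\Omega|z|^{2(k+A_S)}\mu/h(k+A_S)$, and write $\nu_0$ for the case $S=\emptyset$. These measures are radial and have mass $1-O(n^{-\infty})$. Put
$$Q_S(u)=\int\bigl[(v_S-1)(1+2\operatorname{Re}u)+v_S|u|^2\bigr]d\nu_0,$$
and let $Q_S'$ be the same integral against $\nu_S$. Since $\int u\,d\nu_S=0$,
$$\int v_S|1+u|^2d\nu_S=\nu_S(\Omega)+Q_S'(u).$$
Consequently, for every admissible $u$ with $Q_S'(u)=O(1)$,
$$Q_S'(u_S^*)-O(n^{-\infty})\le J_S\le Q_S'(u)+O(n^{-\infty}). \tag{5.1}$$
The lower bound comes from restricting the integral for $H_{k,S}$ to $\Omega$. The upper bound follows from the minimality of $P_{k,S}$ and Lemma 6 with $F=z^k(1+u)/\phi_S$.

If $j$ is not an edge index, then $v_j=1$, and (5.1) gives $J_j=O(n^{-\infty})$. From now on, $i$ and $j$ are edge indices.

**Step 2: a priori bounds.** Put
$$W=1+\sum_jv_j,\qquad\|u\|^2=\int W|u|^2d\nu_0,\qquad\varepsilon_j(z)=\frac\ell{\ell+|z-x_j|}.$$
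On $\Omega$ we have $|v_j-1|\le C\varepsilon_jW$, and $v_j=1+O(\ell)$ where $|z-x_j|\ge\epsilon/2$. The charges are $\epsilon$-separated, so
$$v_S\le CW,\qquad v_S-1=\sum_{j\in S}(v_j-1)+O\Bigl(\ell W\sum_j\varepsilon_j\Bigr). \tag{5.2}$$

The measure $\nu_0$ is radial with density $O(\sqrt n)$. Hence $\int_{|z-x_j|<t}W\,d\nu_0\lessapprox t$ for $t\ge\ell$. It follows that $\int\varepsilon_jW\,d\nu_0\lessapprox n^{-1/2}$, and by Cauchy–Schwarz,
$$\int|v_S-1|(1+2|u|)\,d\nu_0\lessapprox n^{-1/2}+n^{-1/4}\|u\|. \tag{5.3}$$
Outside the discs $\sqrt n|z-x_j|<1$ we have $v_j^{\pm1}\lessapprox1$. On these discs, apply (4.2) to $z^ku$. This gives
$$\|u\|^2\lessapprox\int v_S|u|^2d\nu_0. \tag{5.4}$$

The circular means of $|u|^2$ decrease with the radius. So, by (4.1), the region $|z|>\tau_k+\ell$ contributes $O(n^{-\infty})(1+\|u\|^2)$ to both $Q_S$ and $Q_S'$. On the rest of $\Omega$, $d\nu_S/d\nu_0=1+O(\ell)$. Therefore
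$$|Q_S(u)-Q_S'(u)|\lessapprox n^{-1/2}(n^{-1/4}+\|u\|)^2. \tag{5.5}$$

Take $u=0$ in (5.1). Then (5.3)–(5.5) give $\|u_S^*\|^2\lessapprox n^{-1/2}+n^{-1/4}\|u_S^*\|$. Hence $\|u_S^*\|\lessapprox n^{-1/4}$ and $J_S=\tilde O(n^{-1/2})$. For functions of this size, we may replace $Q_S'$ by $Q_S$ in (5.1) at a cost of $\tilde O(1/n)$.

**Step 3: separating the charges.** Define the holomorphic cut-offs
$$\psi_j(z)=\bigl(1+n^{1/4}(z/x_j-1)\bigr)^{-1}.$$
On $\Omega$ we have $1/|\psi_j|\ge1-n^{1/4}(1-\tau/|x_j|)$. Therefore:

* $|\psi_j|\le1+\tilde O(n^{-1/4})$;
* $|\psi_j|\le Cn^{-1/4}$ where $|z-x_j|\ge\epsilon/2$;
* $\varepsilon_j|1-\psi_j|\le C\ell/(n^{-1/4}+|z-x_j|)$.

In particular, multiplication by $\psi_j$ preserves admissibility, and $\|\varepsilon_j(\psi_i-\delta_{ij})\|\lessapprox n^{-3/8}$. So, whenever $\|u\|\lessapprox n^{-1/4}$,
$$\int(v_j-1)\psi_iu\,d\nu_0=\delta_{ij}\int(v_j-1)u\,d\nu_0+\tilde O(n^{-5/8}). \tag{5.6}$$

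At each point of $\Omega$, all indices $j$ but at most one satisfy $|\psi_j|\le Cn^{-1/4}$ and $v_j=1+O(\ell)$. This gives the pointwise inequalities
$$\sum_jv_j|\psi_j|^2\le v+\tilde O(n^{-1/4})W,\qquad v\Bigl|\sum_j\psi_ju_j^*\Bigr|^2\le\sum_j\bigl(v_j+\tilde O(n^{-1/4})W\bigr)|u_j^*|^2.$$
Combining them with (5.2) and (5.6), we obtain
$$\sum_jQ_j(\psi_ju^*)\le Q(u^*)+\tilde O(n^{-5/8}),\qquad Q\Bigl(\sum_j\psi_ju_j^*\Bigr)\le\sum_jQ_j(u_j^*)+\tilde O(n^{-5/8}).$$
By (5.1), the first inequality gives $\sum_jJ_j\le J+\tilde O(n^{-5/8})$, and the second gives the reverse inequality. This proves Proposition 8, and with it Theorem 2. ∎

## 6. Proof of Theorem 3(b)

We return to the coordinates and notation of §3. By Theorem 2, $R_n\ne0$ for large $n$, so $P_n$ exists and is unique. By (3.1), $p(\zeta)=x^{-n}P_n(x\zeta)$ is the monic polynomial of degree $n$ for which $p\varphi$ contains none of the powers $\zeta^0,\dots,\zeta^{n-1}$.

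**An exact representation.** Consider the equation
$$y=\tilde B(1,0,0,\dots)^{\mathsf T}+\tilde BBy .$$
By the Hilbert–Schmidt convergence in §3 and the bound $|F_a(s)|\ge\epsilon$, it has a solution. The step function with values $\sigma^{1-a}e^{-i/\sigma}y_i$ is within $o(1)$ of $e^{-t}Y(s+t)$ in $L^2(0,\infty)$. By (3.4), the limit $Y$ solves
$$Y(t)=g(t)+\int_s^\infty e^{(t^2-t'^2)/4}K_a(t,t')Y(t')\,dt'.$$
Thus $Y(s)=\kappa_a(s)$. Substituting back into the equation and using (3.3) gives
$$|(By)_j|\le C\sigma^{-1}e^{-4j/\sigma},\qquad|y_i|\le C|\sigma^{a-1}|e^{i/(2\sigma)},\qquad y_0=\sigma^{a-1}(\kappa_a(s)+o(1)).$$

Put
$$U=1+\sum_{j\ge0}(By)_j\zeta^j,\qquad V=-\sum_{i\ge0}y_i\zeta^{-i-1}.$$
Then $U=O(1)$ for $|\zeta|\le e^{3/\sigma}$, and $V=O(|\sigma^a|)$ for $|\zeta|\ge e^{1/\sigma}$. Let $[\cdot]_+$ and $[\cdot]_-$ denote the parts of a Laurent series with nonnegative and negative powers. The definitions say that
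$$V=-[\zeta^nU/b]_-,\qquad U=1-[\zeta^{-n}bV]_+ .$$
Therefore
$$\zeta^nU/\varphi_-+\beta V=\beta\,[\zeta^nU/b]_+=\zeta^n\varphi_-^{-1}\bigl(1+[\zeta^{-n}bV]_-\bigr). \tag{6.1}$$
The second expression is holomorphic in $|\zeta|<e^{3/\sigma}$. The third is holomorphic in $|\zeta|>e^{1/\sigma}$ and is asymptotic to $\zeta^n$. So (6.1) is a monic polynomial of degree $n$. Its product with $\varphi$ is $\zeta^n\varphi_+U+\text{const}\cdot\varphi_-V$, which lacks the required powers. Hence (6.1) equals $p$.

**The first term.** On the circles $\omega=e^{u/\sigma}$ with $\operatorname{Re}u\in\{1,3\}$, (3.2) gives $|\omega^{-n}b(\omega)V(\omega)|\le Ce^{-c|u|^2}$. Take Cauchy integrals over these circles. For $|\zeta-1|\ge\epsilon$ they give
$$U=1+O(1/\sigma)\quad(|\zeta|\le e^{2/\sigma}),\qquad[\zeta^{-n}bV]_-=O(1/\sigma)\quad(|\zeta|\ge e^{2/\sigma}).$$
By (6.1), this proves the theorem for $|\zeta|\ge e^{2/\sigma}$.

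**The second term.** Let $|\zeta|\le e^{2/\sigma}$ and $|\zeta-1|\ge\epsilon$. Consider
$$\mathcal C(\zeta)=\oint\frac{\omega^nU(\omega)}{b(\omega)(\omega-\zeta)}\frac{d\omega}{2\pi i},$$
taken around $[0,1]$. It equals $V(\zeta)$ if $\zeta$ is outside the contour, and $p(\zeta)/\beta(\zeta)$ if $\zeta$ is inside.

By (3.2), $|\omega|^n/|\beta(\omega)|$ is exponentially small on $[0,1-\epsilon/2]$. The $n$-th roots of these functions are equicontinuous, so the same holds on a fixed neighbourhood $\mathcal N$ of this segment.

Use the contour $e^{\mathcal H/\sigma}$. If $\zeta$ is close to the segment, let the contour bulge within $\mathcal N$ so as to enclose $\zeta$ at a fixed distance. Replacing $\omega-\zeta$ by $1-\zeta$ introduces an error with an extra factor $O(|\omega-1|)$ in the integrand. By (3.2), in both cases
$$\mathcal C(\zeta)=\frac{y_0}{1-\zeta}+O(|\sigma^{a-2}|).$$

If $\zeta$ is outside the contour, substitute this into the first expression in (6.1). For $1<|\zeta|\le e^{2/\sigma}$, the term $\beta V$ is exponentially smaller than $\zeta^n$ by (3.2), so it may be dropped. If $\zeta$ is inside the contour, then $p=\beta\mathcal C$. Since $\zeta\in\mathcal N$, the first term in the statement is then absorbed by the $o(1)$ in the second. This proves Theorem 3(b). ∎
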